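# A short proof of E. Hopf's theorem for magnetic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assenza, Marshall Reber and Terek proved that a magnetic flow without conjugate points on a closed manifold has nonpositive total magnetic Ricci curvature, and that the total vanishes exactly when the magnetic curvature operator $K$ does. Their proof constructs Green bundles. We give a short, self-contained proof without them: we average the index form over the unit tangent bundle and evaluate it on $I+\varepsilon K$. The constant term in $\varepsilon$ gives the inequality, and the linear term gives the equality case.

## 1. Introduction

### The theorem

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and let $\mu$ be the Liouville measure on its unit tangent bundle $SM$. Let $\sigma$ be a closed 2-form, and define the skew-adjoint operator $\Omega$ by $\sigma(v,w)=\langle v,\Omega w\rangle$. All data are smooth. A dot denotes the Levi-Civita derivative along a curve.

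A *magnetic geodesic* is a curve $\gamma$ whose velocity $v=\dot\gamma$ satisfies $\dot v=\Omega v$. Its speed $s$ is constant. A *Jacobi field* along $\gamma$ is a solution of

$$
\ddot J+R(J,v)v=(\nabla_J\Omega)v+\Omega\dot J. \tag{1}
$$

It is *normal* if $\langle\dot J,v\rangle=0$. For $\tau\neq0$, the point $\gamma(\tau)$ is *conjugate* to $\gamma(0)$ if some nonzero normal Jacobi field has $J(0)=0$ and $J(\tau)\in\mathbb R\,v(\tau)$.

For $v\in SM$, let $P$ be the orthogonal projection onto $v^\perp$. Assenza's *magnetic curvature operator* [A] at level $s>0$ is the endomorphism of $v^\perp$ given by

$$
(M^\Omega_s)_v\,w=P\Big[s^2R(w,v)v-s(\nabla_w\Omega)v+\tfrac s2(\nabla_v\Omega)w+\tfrac34\langle w,\Omega v\rangle\Omega v-\tfrac14\Omega^2w\Big]. \tag{2}
$$

Writing out $P$ gives the formula in [AMT]. The *magnetic Ricci curvature* is $\operatorname{Ric}^\Omega_s=\operatorname{tr}M^\Omega_s$.

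**Theorem** ([AMT, Theorem A]). *Let $s>0$. If the magnetic geodesics of speed $s$ have no conjugate points, then*

$$
\int_{SM}\operatorname{Ric}^\Omega_s\,d\mu\le0,
$$

*with equality if and only if $M^\Omega_s\equiv0$.*

### Earlier work

For $\sigma=0$ the theorem is due to Hopf [H] on surfaces and to Green [G1] in all dimensions. Gouda [Go] treated the case $\nabla\sigma=0$, and Bialy [B] proved magnetic rigidity on conformally flat tori. The general statement is the main result of Assenza, Marshall Reber and Terek [AMT]. Their classification of the systems with $M^\Omega_s\equiv0$ is a separate result, which is not used here.

The proof in [AMT] follows Hopf and Green. It forms a symplectic quotient bundle and proves that a family of Lagrangian graphs in it is monotone and bounded. The limit is a *Green bundle*. This bundle is shown to be invariant, and the associated Riccati equation is integrated over the sphere bundle. Green bundles need not be continuous, even for $\sigma=0$ [BBB], and the equality case ends with an almost-everywhere argument.

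Every proof of the equality case that I know uses such a limiting Riccati solution. Green bundles also remain the tool in later work on thermostats [EM] and magnetic entropy [GG].

For $\sigma=0$, short proofs of the *inequality alone* are known. One combines Ambrose's criterion with the ergodic theorem; see [V], where the observation is credited to Avez. Another is the Berger–Green argument [G2], which averages the index form of the fields $\sin(\pi t/T)\,e(t)$ with $e$ parallel. Letting $T\to\infty$ gives the inequality but loses the equality case.

### What is new

The contribution is a proof of the full theorem, including the equality case, by averaging the index form. The key step is to apply $I+\varepsilon M^\Omega_s$ to the Berger–Green test fields.

Section 3 below replaces all of Sections 4 and 5 of [AMT]. It needs no symplectic reduction, no monotone limit of operators, no invariant bundle and no ergodic theorem. Every function integrated over $SM$ is smooth. The same calculation gives a sharp quantitative form of the theorem and a version for finite conjugate distance (Section 4).

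The other ingredients have precedents:

- The covariant derivative (3) and the equation $y''+Ky=0$ come from [A, AMT]; see also [Be]. Section 2 gives a short direct derivation.
- Step 1 of Section 3 is the classical proof of Jacobi's index inequality.
- For geodesic flows, averaged index inequalities like (9) are familiar from tensor tomography [PSU].
- Perturbing a constant test function is a standard device for Schrödinger operators; compare the treatment of stable minimal tori in [FS].

None of these results is assumed. Apart from basic Riemannian geometry and linear ODE theory, we use only that the geodesic flow preserves $\mu$.

## 2. The Jacobi equation

The substitution $t\mapsto t/s$ turns magnetic geodesics of speed $s$ for $\sigma$ into those of speed $1$ for $\sigma/s$. It preserves normal Jacobi fields, and $M^\Omega_s=s^2M^{\Omega/s}_1$. So we assume $s=1$ and write $K=M^\Omega_1$.

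The magnetic flow $\varphi_t$ on $SM$ preserves $\mu$. Indeed, its generator is the sum of the generators of the geodesic flow and of the fibrewise rotations $v\mapsto e^{t\Omega}v$, and both are divergence-free.

Fix a unit-speed magnetic geodesic $\gamma$ with velocity $v$. For vector fields $y\perp v$ along $\gamma$, define

$$
y'=P\big(\dot y-\tfrac12\Omega y\big). \tag{3}
$$

Since $\Omega$ is skew-adjoint, this is a metric covariant derivative on the bundle $v^\perp$ along $\gamma$.

**Lemma.**

(a) *$K$ is symmetric.*

(b) *Let $J$ solve (1) with $J(0)=0$ and $\dot J(0)=w\perp v(0)$. Then $J$ is normal, and $y=PJ$ satisfies*

$$
y''+Ky=0,\qquad y(0)=0,\qquad y'(0)=w.
$$

*Proof.* (a) The terms of (2) that do not contain $\nabla\Omega$ are symmetric. For $w,z\perp v$, the other two terms give

$$
\langle Kz,w\rangle-\langle Kw,z\rangle=(\nabla_v\sigma)(w,z)+(\nabla_w\sigma)(z,v)+(\nabla_z\sigma)(v,w)=d\sigma(v,w,z)=0.
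$$

(b) By (1), $\frac d{dt}\langle\dot J,v\rangle=\langle\Omega\dot J,v\rangle+\langle\dot J,\Omega v\rangle=0$. Hence $J$ is normal.

For any vector field $V$ along $\gamma$, put $LV=\dot V-\Omega V$. This covariant derivative is metric and $Lv=0$, so $L$ commutes with $P$. Therefore $y'=Ly+\frac12P\Omega y$. In particular $y(0)=0$ and $y'(0)=P(LJ)(0)=w$.

We also have $L\Omega=\Omega L+\dot\Omega$, where $\dot\Omega=\nabla_v\Omega$. It follows that

$$
y''=P\big(L+\tfrac12\Omega\big)\big(Ly+\tfrac12P\Omega y\big)
=P\Big[(Ly)^{\cdot}+\tfrac12\dot\Omega y+\tfrac14\Omega P\Omega y\Big]. \tag{4}
$$

Put $h=\langle y,\Omega v\rangle$. Normality gives $\langle LJ,v\rangle=h$, so

$$
Ly=LJ-hv,\qquad P\Omega y=\Omega y+hv. \tag{5}
$$

Equation (1) can be written as

$$
(LJ)^{\cdot}=-R(J,v)v+(\nabla_J\Omega)v-\dot\Omega J.
$$

The right side is pointwise linear in $J$ and vanishes for $J=v$, so we may replace $J$ by $y$ there. Substitute this and (5) into (4), using $P(hv)^{\cdot}=h\,\Omega v$. The result is

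$$
y''=P\Big[-R(y,v)v+(\nabla_y\Omega)v-\tfrac12\dot\Omega y-\tfrac34h\,\Omega v+\tfrac14\Omega^2y\Big]=-Ky. \qquad\blacksquare
$$

## 3. Proof of the theorem

For matrices and endomorphisms, write $\langle A,B\rangle=\operatorname{tr}(A^{\mathsf T}B)$ and $|A|^2=\langle A,A\rangle$.

**Step 1. The index inequality on one orbit.** Choose an orthonormal frame of $v^\perp$ along $\gamma$ that is parallel for (3). In this frame the prime is the ordinary derivative, and $K$ is a symmetric matrix function of $t$. Let $Y$ be the matrix solution of

$$
Y''+KY=0,\qquad Y(0)=0,\qquad Y'(0)=I.
$$

By the Lemma, $Y(t)w=PJ(t)$, where $J$ is the normal Jacobi field with $J(0)=0$ and $\dot J(0)=w$. Since there are no conjugate points, $Y(t)$ is invertible for $t>0$.

The matrix $Y^{\mathsf T}Y'-(Y')^{\mathsf T}Y$ has zero derivative and vanishes at $0$. Hence $U=Y'Y^{-1}$ is symmetric, and it satisfies $U'=-K-U^2$. For every smooth matrix function $Z$ it follows that

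$$
|Z'|^2-\langle KZ,Z\rangle=|Z'-UZ|^2+\langle UZ,Z\rangle'\qquad(t>0).
$$

Thus, if $0<a<b$ and $Z(a)=Z(b)=0$, then

$$
\int_a^b\big(|Z'|^2-\langle KZ,Z\rangle\big)\,dt\ge0. \tag{6}
$$

**Step 2. Averaging.** Let $A$ be a smooth field of endomorphisms $A_v\colon v^\perp\to v^\perp$ on $SM$. Its derivative along the flow, defined by $A'y=(Ay)'-A(y')$, is another such smooth field. In a parallel frame along an orbit, the matrix of $A'$ is the derivative of the matrix of $A$. Put

$$
Q(A)=\int_{SM}\big(|A'|^2-\langle KA,A\rangle\big)\,d\mu.
$$

Let $f(t)=\sin\frac{\pi(t-a)}{b-a}$. On the orbit of $v\in SM$, apply (6) to $Z(t)=f(t)A_{\varphi_tv}$. This gives

$$
\int_a^b\Big[(f')^2|A|^2+2ff'\langle A,A'\rangle+f^2\big(|A'|^2-\langle KA,A\rangle\big)\Big]dt\ge0, \tag{7}
$$

where $A$, $A'$ and $K$ are evaluated at $\varphi_tv$.

Integrate (7) over $v\in SM$ and exchange the two integrals. Since $\mu$ is invariant, the integrals over $SM$ of $|A|^2$, $\langle A,A'\rangle$ and $|A'|^2-\langle KA,A\rangle$ do not depend on $t$. Moreover, $\int_a^b ff'=0$ and $\int_a^b (f')^2=\frac{\pi^2}{(b-a)^2}\int_a^b f^2$. Therefore

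$$
Q(A)+\frac{\pi^2}{(b-a)^2}\int_{SM}|A|^2\,d\mu\ge0. \tag{8}
$$

Letting $b\to\infty$, we obtain

$$
Q(A)\ge0. \tag{9}
$$

**Step 3. The test field.** Take $A=I+\varepsilon K$. Since $I'=0$ and $K$ is symmetric, (9) becomes

$$
0\le-\int_{SM}\operatorname{tr}K\,d\mu-2\varepsilon\int_{SM}|K|^2\,d\mu+\varepsilon^2Q(K)\qquad\text{for all }\varepsilon\in\mathbb R. \tag{10}
$$

Setting $\varepsilon=0$ gives $\int_{SM}\operatorname{tr}K\,d\mu\le0$.

If this integral is zero, divide (10) by $\varepsilon>0$ and let $\varepsilon\to0$. We get $\int_{SM}|K|^2\,d\mu=0$, so $K\equiv0$ by continuity. Conversely, $K\equiv0$ makes the integral zero. $\blacksquare$

## 4. Two by-products

We keep the normalization $s=1$.

**Corollary 1 (quantitative form).** *If there are no conjugate points, then*

$$
\Big(\int_{SM}|K|^2\,d\mu\Big)^2\le\Big(-\int_{SM}\operatorname{Ric}^\Omega_1\,d\mu\Big)\int_{SM}\big(|K'|^2-\operatorname{tr}K^3\big)\,d\mu,
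$$

*and both factors on the right are nonnegative.*

*Proof.* The two factors are $Q(I)$ and $Q(K)$, which are nonnegative by (9). The polynomial in (10) is nonnegative on $\mathbb R$, so its discriminant is at most zero. $\blacksquare$

Equality holds when $K=-\kappa I$ for a constant $\kappa\ge0$. An example is a closed oriented hyperbolic surface with a constant magnetic field of strength $\beta\in[0,1]$, where $\kappa=1-\beta^2$.

**Corollary 2 (finite conjugate distance).** *Let $0<\ell<\infty$. Suppose that on every unit-speed magnetic geodesic, no point $\gamma(t)$ with $0<t<\ell$ is conjugate to $\gamma(0)$. Then*

$$
\frac1{\mu(SM)}\int_{SM}\operatorname{Ric}^\Omega_1\,d\mu\le(n-1)\frac{\pi^2}{\ell^2},
$$

*with equality if and only if $K\equiv(\pi/\ell)^2I$.*

*Proof.* Now $Y$ is invertible on $(0,\ell)$, so (8) holds for $0<a<b<\ell$. Letting $a\to0$ and $b\to\ell$ gives (9) with $K$ replaced by $K-(\pi/\ell)^2I$ in the definition of $Q$. Apply Step 3 to this symmetric operator. $\blacksquare$

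For $\sigma=0$, Corollary 2 is the Berger–Green theorem [G2].
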